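\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prob}{Problem}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\EU}{\operatorname{EU}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Ho}{\mathcal H_\bullet}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\TT}{\mathbb T}
\newcommand{\bG}{\mathbf G}
\newcommand{\gm}{\mathfrak m}

\title[Commutator formulas without dimension conditions]
{Nilpotence of $\K_1$ and Multiple Commutator Formulas over
Noncommutative Rings of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(A,\Lambda)$ be a form ring with minimal form parameter, in which
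every element is integral of degree at most $d$ over the symmetric central
elements. This holds, for some $d$, for every module finite algebra over
every commutative ring. We prove that for $n\ge3$ the commutator subgroup of
$\GU(2n,A,\Lambda)/\EU(2n,A,\Lambda)$ is nilpotent, of class bounded in
terms of $n$ and $d$ alone, and likewise for $\GL(n,A)/E(n,A)$. Thus these
groups are nilpotent-by-abelian without the finite dimension hypothesis in
the theorems of Bak and Hazrat. When $2$ is invertible, we deduce a multiple
commutator formula in which all factors on the left are congruence
subgroups, again with no condition on the dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $(A,\Lambda)$ be a form ring, let $n\ge3$, and let $\EU(2n,A,\Lambda)$
be the elementary subgroup of Bak's unitary group $\GU(2n,A,\Lambda)$.
Hazrat, Vavilov and Zhang \cite{HVZ} computed the multiple commutators of
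relative subgroups in which at least one factor is elementary. They saw
this as a step towards a {\it general\/} formula, with no elementary factor,
which would also contain the nilpotent structure of $\K_1$. In the literature
both that formula and that structure are tied to the dimension of the ground
ring. Here we prove versions of both in which the dimension plays no role.

What matters instead is how far $A$ is from being commutative. Let $R(A)$
be the ring of central elements of $A$ fixed by the involution. We say that
$A$ has {\it degree\/} $\le d$ if each of its elements is a root of a monic
polynomial of degree $d$ over $R(A)$. For a ring without involution, $R(A)$
is the centre. The following rings have finite degree.
\par\smallskip
$\bullet$ Module finite algebras over an arbitrary commutative ring. They
need not be projective or separable, and the ground ring need not be
Noetherian.
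\par\smallskip
$\bullet$ In particular, orders, Azumaya algebras, and group rings of finite
groups.
\par\smallskip
$\bullet$ Commutative rings with an arbitrary involution, ramified or not.
\par\smallskip

We first recall what is known. The basic structure theorem for nonstable
$\K_1$ is due to Bak \cite{Bak} for linear groups and to Hazrat \cite{Haz}
for unitary groups.

\begin{The}[Bak, Hazrat]\label{th:bak}
Let $n\ge3$, and let $A$ be module finite over a commutative ring of finite
Bass--Serre dimension. Then $\GL(n,A)/E(n,A)$ is nilpotent-by-abelian. So is
$\GU(2n,A,\Lambda)/\EU(2n,A,\Lambda)$, if $(A,\Lambda)$ is a form algebra.
\end{The}

There are analogues for Chevalley groups \cite{HV} and for relative groups
\cite{BHV}. Asok, Hoyois and Wendt \cite[II, \S4.4]{AHW} obtained nilpotence
results over smooth algebras by $\Aff^1$-homotopy theory, and Voronetsky
\cite{Vor} recently treated locally isotropic reductive groups. In all these
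results the ground ring has finite dimension.

For infinite-dimensional rings one has the following theorem from
\cite{HVZ}, whose linear case is in \cite{HZ}. All multiple commutators in
this paper are left normed.

\begin{The}[Hazrat--Vavilov--Zhang]\label{th:hvz}
For $n\ge3$, any form ideals $(I_i,\Gamma_i)$ of a quasi-finite form ring
satisfy
\begin{multline*}
\big[\EU(2n,I_0,\Gamma_0),\GU(2n,I_1,\Gamma_1),\ldots,\GU(2n,I_m,\Gamma_m)\big]=\\
\big[\EU(2n,I_0,\Gamma_0),\EU(2n,I_1,\Gamma_1),\ldots,\EU(2n,I_m,\Gamma_m)\big].
\end{multline*}
\end{The}

We now state our main result. Its hypothesis $\Lambda=\Lambda_{\min}$ is
automatic if $2$ is invertible, or more generally if $1=a+\bar a$ for some
central $a$.

\begin{The}\label{th:main}
For all $n\ge3$ and $d\ge1$ there is an integer $c=c(n,d)$ with the following
property. Let $(A,\Lambda)$ be a form ring of degree $\le d$ with
$\Lambda=\Lambda_{\min}$, and let $N$ be the commutator subgroup of
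$\GU(2n,A,\Lambda)$. Then
$$ \big[\GU(2n,A,\Lambda),\underbrace{N,\ldots,N}_{c}\big]=\EU(2n,A,\Lambda). $$
The same holds for $\GL(n,A)$ and $E(n,A)$ over every ring of degree $\le d$.
\end{The}

So the commutator subgroup of nonstable $\K_1$ is nilpotent of class at most
$c$. In particular, the elementary subgroup is a term of the derived series,
whose index depends only on $n$ and $d$, and it is the largest perfect
subgroup. This is a form of the Whitehead lemma that needs no stabilisation.

Problem 1 of \cite{HVZ} asks to replace the first factor in
Theorem~\ref{th:hvz} by a congruence subgroup, and it is remarked there that
such a formula requires finite dimension. For that arrangement of brackets
this is so, see \S\ref{sec9}. The requirement disappears when the factors
are grouped in pairs. If $2$ is invertible, a relative form parameter is
determined by its ideal, and we omit it.

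\begin{The}\label{th:multi}
For all $n\ge3$ and $d\ge1$ there is an integer $m_0$ with the following
property. Let $(A,\Lambda)$ be a form ring of degree $\le d$ in which $2$ is
invertible, let $m\ge m_0$, and let $I_i,J_i$, $0\le i\le m$, be involution
invariant ideals. Then
\begin{multline*}
\Big[\big[\GU(2n,I_0),\GU(2n,J_0)\big],\ldots,
\big[\GU(2n,I_m),\GU(2n,J_m)\big]\Big]=\\
\Big[\big[\EU(2n,I_0),\EU(2n,J_0)\big],\ldots,
\big[\EU(2n,I_m),\EU(2n,J_m)\big]\Big].
\end{multline*}
The same holds for the groups $\GL(n,A,I)$ and $E(n,A,I)$.
\end{The}

Both theorems are deduced from the following one, which needs only a
polynomial identity.

\begin{The}\label{th:seq}
Let $n\ge3$, and let $(A,\Lambda)$ be a quasi-finite form ring such that
$\Lambda=\Lambda_{\min}$ and $A$ is a PI ring. For every infinite sequence
$x,g_1,h_1,g_2,h_2,\ldots$ in $\GU(2n,A,\Lambda)$, the commutator
\begin{equation}\label{eq:word}
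w_c=\big[x,[g_1,h_1],\ldots,[g_c,h_c]\big]
\end{equation}
is elementary for all large $c$. The same holds in $\GL(n,A)$ for every
quasi-finite PI ring $A$.
\end{The}

The proof has two main parts. The first treats $A=D\otimes_FR$, where $D$ is
a fixed simple algebra over a field $F$ and $R$ is any commutative
$F$-algebra. We show that commutators act unipotently on the motivic
suspension spectrum of the group. For this we use a Fourier-type argument,
which reduces the quadratic equations of the group to families of single
quadrics and does not require $D$ to be split. From this stable statement we
pass to an actual polynomial homotopy.

In general, however, our groups are not the points of a reductive group
scheme, and $\Aff^1$-homotopy theory does not apply to them. The second part
reduces the general case to the first. Bak's induction on dimension is
replaced by a minimal counterexample, to which the structure theory of PI
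rings applies.

Several ideas come from earlier work. The topological prototype is
Zabrodsky's homotopy solvability of classical Lie groups \cite{Zab}. The
reduction of homotopy nilpotence to a stable question is due to Hopkins
\cite{Hop}. The patching step in \S\ref{sec7} is a form of Bak's
localisation-completion \cite{Bak}. Generic elements and split ideals are
used as in Stepanov's universal localisation \cite{Ste}, and
Lemma~\ref{lem:central} is a version of the commutativity principle of Rao
and Sharma \cite{RS}.

The plan is as follows. Sections \ref{sec2}--\ref{sec4} collect what we need
about rings, groups and polynomial homotopies. The case of a simple algebra
occupies \S\ref{sec5} and \S\ref{sec6}. Theorems~\ref{th:seq}
and~\ref{th:main} are proved in \S\ref{sec7}, and Theorem~\ref{th:multi} in
\S\ref{sec8}. In \S\ref{sec9} we discuss the limits of these results.

\section{Rings of bounded degree}\label{sec2}

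\subsection{}
We treat two cases in parallel. In the {\it unitary case\/} a ring $A$ comes
with an involution and a central element $\lambda$, $\lambda\bar\lambda=1$,
and
$$ \Lambda=\Lambda_{\min}=\{a-\lambda\bar a\mid a\in A\}. $$
Ideals and subrings are invariant under the involution, subrings contain
$\lambda$, and adjoined variables are central and fixed by the involution.
In the {\it linear case\/} there is no extra structure. We write
$I\circ J=IJ+JI$.

Let $R$ be a subring of $R(A)$. We call $A$ {\it quasi-finite\/} over $R$ if
each finite subset lies in a module finite $R$-subalgebra. This property
passes to quotients, to $R$-subalgebras, to localisations, and to $A[t]$ over
$R[t]$. If $R$ is not specified, it is $R(A)$.

Suppose that $A$ is generated by $d$ elements as a module over a central
subring on which the involution may act nontrivially. By Cayley--Hamilton,
each element is a root of a monic polynomial $p$ of degree $d$ over that
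subring. It is then a root of $p\bar p\in R(A)[t]$, so $A$ has degree
$\le2d$. This justifies the examples in the introduction.

\begin{Lem}\label{lem:degree}
A direct product of rings of degree $\le d$ has degree $\le d$. A ring of
degree $\le d$ is a quasi-finite PI ring.
\end{Lem}
\begin{proof}
The first claim is clear. The $d$ elements $x^iy-yx^i$, $1\le i\le d$,
annihilate the standard polynomial of degree $d$, since the last is an
$R(A)$-linear combination of the others. So $A$ is a PI ring. By Shirshov's
theorem \cite[\S4.2]{Row}, a finitely generated integral PI algebra is module
finite.
\end{proof}

\subsection{}
The next lemma replaces generic freeness.

\begin{Lem}\label{lem:free}
Let $A\ne0$ be a semiprime PI ring and $R=R(A)$. Then $R$ is reduced, the map
$sA\to A_s$ is injective for all $s\in R$, and for some $s\ne0$ the
$R_s$-module $A_s$ is free of finite rank.
\end{Lem}
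\begin{proof}
Let $C$ be the centre. If $z\in C$ and $z^2a=0$, then $zaAza=0$ and so $za=0$.
Hence $C$ is reduced and $sA\to A_s$ is injective.

There is a nonzero $z\in C$ such that $A_z$ is free of finite rank over
$C_z$. Indeed, if $r$ is the PI class of $A$, take a nonzero value of a
central polynomial alternating in $r^2$ variables; the elements substituted
for these variables form a basis \cite[Ch.~1]{Row}. This settles the linear
case.

In the unitary case put $s=z\bar z$ if this is nonzero. Otherwise put
$s=z+\bar z$; then $sz=z^2\neq 0$ and $A_s=A_z\times A_{\bar z}$. Either way
$0\ne s\in R$, and $A_s$ is free of finite rank over $C_s$. If the involution
is trivial on $C_s$, then $C_s=R_s$. If not, choose $\theta\in C$ such that
$\delta=\theta-\bar\theta$ is nonzero in $C_s$, and replace $s$ by
$s\delta^2$. Then $1,\theta$ are linearly independent over $R_s$. They span
$C_s$, because
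$$ \delta^2a=\delta(\bar a\theta-a\bar\theta)+\delta(a-\bar a)\,\theta
\qquad\text{for } a\in C, $$
and both coefficients lie in $R$.
\end{proof}

\section{Unitary groups and relative subgroups}\label{sec3}

\subsection{}
Fix $n\ge3$. We write $G(A)$ and $E(A)$ for $\GU(2n,A,\Lambda)$ and
$\EU(2n,A,\Lambda)$ in the unitary case, and for $\GL(n,A)$ and $E(n,A)$ in
the linear case. Our conventions are those of \cite{BV,HVZ}, and
$T_{ij}(a)$ denotes an elementary transvection. Both functors commute with
direct limits, $G$ commutes with direct products, and $E$ preserves
surjections.

Let $y^*$ be the conjugate transpose of a matrix $y$. Put
$$ f=\sum_{i=1}^ne_{i,-i},\qquad \mathbf h=f+\lambda f^*,\qquad
Q(A)=\Mat(2n,A)/\{y-\lambda y^*\}. $$
Since $\Lambda$ is minimal, an invertible matrix $g$ is unitary if and only if
\begin{equation}\label{eq:unitary}
g^*fg-f=y-\lambda y^*\quad\text{for some } y\in\Mat(2n,A).
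\end{equation}
This equation implies $g^*\mathbf hg=\mathbf h$. Over a quasi-finite ring it
therefore forces $g$ to be invertible. We will also use that
\begin{equation}\label{eq:diff}
z^*b+bz=(b+\lambda b^*)z\quad\text{in } Q(A),\qquad b,z\in\Mat(2n,A).
\end{equation}

\subsection{}
For an ideal $I$, let $G(I)=G(A,I)$ be the kernel of $G(A)\to G(A/I)$. Let
$E(I)=E(A,I)$ be the normal closure in $E(A)$ of the $T_{ij}(a)$ with
$a\in I$. When $2$ is invertible these are the usual relative groups.

\begin{Lem}\label{lem:standard}
Let $A$ be quasi-finite. Then $E(A)$ is perfect and normal in $G(A)$. If $2$
is invertible, then each $E(I)$ is normal in $G(A)$, and
\begin{gather*}
E(I\circ J)\le[E(I),E(J)]=[E(I),G(J)]\le[G(I),G(J)]\le G(I\circ J),\\
\big[[E(I),E(J)],G(K)\big]\le[E(I\circ J),E(K)].
\end{gather*}
\end{Lem}

See \cite{BV,HVZ}, and \cite{Bak,HZ} in the linear case. The last line is the
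triple commutator formula, Theorem~\ref{th:hvz} with $m=2$, combined with
the line above it.

\begin{Lem}\label{lem:local}
Let $A$ be quasi-finite over a local ring. Then $[G(A),G(A)]=E(A)$. If $2$
is invertible, then $[G(I),G(J)]=[E(I),E(J)]$.
\end{Lem}
\begin{proof}
We may assume that $A$ is module finite, hence semilocal. By surjective
stability, every element of $G(I)$ is congruent modulo $E(I)$ to an element
of $\GU(2,I)$, respectively $\GL(1,A,I)$, and this block may be put in any of
the $n$ diagonal positions; see \cite[9.1.4]{HO} and \cite[\S9]{HVZ}. Blocks
in different positions commute. Now apply Lemma~\ref{lem:standard}.
\end{proof}

The last standard fact is the Quillen--Suslin local-global principle. For
module finite algebras see \cite{BRK} in the linear case and \cite{Basu} in
the unitary case. The quasi-finite case follows by passage to direct limits.

\begin{Lem}\label{lem:QS}
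Let $A$ be quasi-finite over $R$, and let $\alpha\in G(A[t])$ with
$\alpha(0)=1$. If the image of $\alpha$ lies in $E(A_\gm[t])$ for every
maximal ideal $\gm$ of $R$, then $\alpha\in E(A[t])$.
\end{Lem}

\section{Polynomial homotopies}\label{sec4}

A {\it path to $g$\/} is an element $\gamma\in G(A[t])$ with $\gamma(0)=1$ and
$\gamma(1)=g$. Let $G^h(A)$ be the set of elements to which there is a path.
Let $G^h(I)$ be the set of elements to which there is a path in
$G(A[t],I[t])$. These are normal subgroups of $G(A)$, and $E(A)\le G^h(A)$.

\begin{Lem}\label{lem:central}
Let $A$ be quasi-finite, $y\in G^h(A)$ and $g,h\in G(A)$. Then
$[y,[g,h]]\in E(A)$.
\end{Lem}
\begin{proof}
Let $\gamma$ be a path to $y$. By Lemma~\ref{lem:local}, $[g,h]$ is elementary
over each $A_\gm$. By normality, $[\gamma,[g,h]]$ is elementary over each
$A_\gm[t]$. Apply Lemma~\ref{lem:QS} and put $t=1$.
\end{proof}

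\begin{Lem}\label{lem:nil}
Let $J$ be a nilpotent ideal. If the image of $g\in G(A)$ lies in $G^h(A/J)$,
then $g\in G^h(A)$.
\end{Lem}
\begin{proof}
By induction we may assume $J^2=0$. The map $G(A)\to G(A/J)$ is then
surjective. This is clear in the linear case. In the unitary case, any lift
$u$ of a unitary matrix satisfies $u^*fu=f+z$ in $Q(A)$, for some $z$ with
entries in $J$. By \eqref{eq:diff}, the lift $u(1-\mathbf h^{-1}z)$ is unitary.

The same applies to $A[t]$. Lift a path to the image of $g$, and divide the
lift by its value at $0$. This reduces us to the case $g=1+z\in G(J)$. Here
$1+tz$ is a path to $g$, since $(1+tz)^*f(1+tz)-f=t(g^*fg-f)$.
\end{proof}

\section{Unipotent action of commutators}\label{sec5}

\subsection{}\label{sub:equations}
In this section and the next, $F$ is a field and $D$ is a nonzero
finite-dimensional $F$-algebra with $R(D)=F$ and with no proper nonzero
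(invariant) ideals. Let $\bG$ be the group scheme $R\mapsto G(D\otimes_FR)$.
We regard finite-dimensional $F$-spaces as affine spaces, and define
$\varphi\colon X\to\Aff^e$ as follows.
\par\smallskip
$\bullet$ In the unitary case $X=\Mat(2n,D)$, $\Aff^e=Q(D)$ and
$\varphi(x)=x^*fx-f$. The group acts by $x\mapsto gx$.
\par\smallskip
$\bullet$ In the linear case $X=\Mat(n,D)^2$, $\Aff^e=\Mat(n,D)$ and
$\varphi(x,x')=x'x-1$. The group acts by $(x,x')\mapsto(gx,x'g^{-1})$.
\par\smallskip\noindent
In both cases $\varphi$ is invariant, and $\varphi^{-1}(0)$ is $\bG$ with the
action by left translations. The differential of $\varphi$ at $1$ is
surjective; in the unitary case it is $z\mapsto\mathbf hz$, by
\eqref{eq:diff}. Hence $\bG$ is smooth, and $\varphi$ gives an invariant
trivialisation of its normal bundle in $X$.

By hermitian Morita theory \cite{Knus}, $\bG$ is a form of a general linear,
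symplectic or orthogonal group. Its identity component $\bG^\circ$ is
reductive and has index at most $2$. The derived group of $\bG^\circ$ is
almost simple and isotropic.

Now let $\widetilde\bG$ be the same group with $n$ replaced by $2n$. It acts in
the same way on rectangular matrices $x$ with twice as many rows (and $x'$
with twice as many columns). This space is $X\times X'\times X''$, and
$\widetilde\bG$ preserves the map
$$ X\times X'\times X''\to\Aff^e,\qquad(x,a,b)\mapsto\varphi(x)+\beta(a,b). $$
Here $\beta(a,b)=a^*b$ in the unitary case, where $a$ and $b$ consist of the
new rows with positive and negative indices. In the linear case
$\beta(a,b)=ba$. In both cases $\beta$ is $F$-{\it bilinear}.

There is an elementary signed permutation matrix in $\widetilde\bG(F)$ that
exchanges the old and the new coordinates. Let $\sigma$ be a path to it. For
$g,h\in\bG(R)$ the element
$$ \big[\sigma(1-t)(g\oplus1)\sigma(1-t)^{-1},\,h\oplus1\big] $$
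is a path to $[g,h]\oplus1$. So there is a path in $\widetilde\bG$ to
$\nu\oplus1$ for every $\nu\in[\bG(R),\bG(R)]$.

\subsection{}
Let $S$ be a smooth affine $F$-scheme. We use the pointed $\Aff^1$-homotopy
category $\Ho(S)$ and its stabilisation $\SH(S)$ with respect to
$\TT=\Aff^1/\Gm$, see \cite{MV,Voe}. Besides Zariski excision, we need four
facts.
\par\smallskip
(H1) If $Z$ is a smooth closed subscheme of a smooth scheme $U$, then
$U/(U-Z)$ is equivalent to the Thom space of the normal bundle. The
equivalence is natural for isomorphisms and open immersions
\cite[\S3, Theorem 2.23]{MV}.
\par\smallskip
(H2) If a pointed morphism $\psi$ of smooth $S$-schemes of finite type is zero
in $\SH(S)$, then $\TT^k\wedge\psi$ is null in $\Ho(S)$ for some $k\ge1$
\cite[Theorem 5.2]{Voe}.
\par\smallskip
(H3) Let $Y'\to Y\to Y''$ be a cofibre sequence. If $u\colon Z\to Y$ becomes
null in $Y''$, then $S^1\wedge u$ factors through $S^1\wedge Y'$. To see this,
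extend $u$ to a morphism from the cofibre sequence $Z\to*\to S^1\wedge Z$ to
$Y\to Y''\to S^1\wedge Y'$, see \cite[\S6.3]{Hov}.
\par\smallskip
(H4) Let $S=\Spec R$ and $g\in\bG^\circ(R)$. If the map
$S^1\wedge g\colon S^1\to S^1\wedge\bG^\circ_S$ is null in $\Ho(S)$, then there
is a path to $g$ in $\bG^\circ(R[t])$.
\par\smallskip
The last fact is a consequence of the affine representability theorem of
Asok, Hoyois and Wendt. For an isotropic reductive group over a field, that
theorem identifies $[S^1\wedge S_+,B\bG^\circ]_{\Ho(F)}$ with the quotient of
$\bG^\circ(R)$ by the ends of paths. See \cite[I, Theorem 5.1.3; II,
\S\S2.1--2.3 and \S3.3]{AHW}, and Part III for finite fields. The class of
$g$ is adjoint to the composite of $S^1\wedge g$ with
$S^1\wedge\bG^\circ_S\to B\bG^\circ_S$.

\subsection{}
Write $\gamma_\ell(N)$ for the lower central series of a group $N$, with
$\gamma_1(N)=N$.

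\begin{Lem}\label{lem:unipotent}
There is an integer $\ell$ with the following property. Let $S=\Spec R$ be
smooth over $F$ and let $N=[\bG(R),\bG(R)]$. Then every element of
$\gamma_\ell(N)$, viewed as a pointed map $S^0\to(\bG_S,1)$, is zero in
$\SH(S)$.
\end{Lem}
\begin{proof}
Let $W$ be a locally closed subset of $\Aff^e\times\Aff^r$ over $F$, for some
$r$. Choose an open set $U$ in which $W$ is closed, and put
$$ \Phi(W)=\Sigma^\infty\big(\varphi^{-1}(U)_S\big/\varphi^{-1}(U-W)_S\big)
\in\SH(S), $$
where the preimages are taken in $X\times\Aff^r$. The group $N$ acts on
$\Phi(W)$ through $X$. By excision, neither the object nor the action depends
on $U$. Call $W$ {\it unipotent\/} if some power of the augmentation ideal of
$\mathbb ZN$, with exponent independent of $R$, acts as zero on $\Phi(W)$.
The following rules hold.
\par\smallskip
(U1) If $W'$ is closed in $W$ and two of $W-W'$, $W$, $W'$ are unipotent, then
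so is the third. Indeed, they form a distinguished triangle on which
$\mathbb ZN$ acts by morphisms of triangles, and the exponents add.
\par\smallskip
(U2) If one of $W$, $W\times\Aff^1$, $W\times\{0\}$, $W\times\Gm$ is unipotent,
then all are. Their spectra are $\Phi(W)$, $\Phi(W)$, $\TT\wedge\Phi(W)$ and
$(\Gm)_+\wedge\Phi(W)$. The object $\TT$ is invertible, and $S^0$ is a retract
of $(\Gm)_+$.
\par\smallskip
(U3) Unipotence is preserved by isomorphisms over $\Aff^e$ between open
neighbourhoods.
\par\smallskip
(U4) For every $W$ the following subset of
$\Aff^e\times\Aff^r\times X'\times X''$ is unipotent:
$$ W^\beta=\{(z,\xi,a,b)\mid(z+\beta(a,b),\xi)\in W\}. $$
Indeed, $\widetilde\bG$ preserves the preimages of $U^\beta$ and $W^\beta$. By
\S\ref{sub:equations}, the action of each element of $N$ is then
$\Aff^1$-homotopic to the identity.
\par\smallskip
By (U4) and (U2), all sets $\Aff^e\times Z$ are unipotent. We show in three
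steps that the origin of $\Aff^e$ is unipotent.

\smallskip
{\it Step 1.} Let $P$ be a polynomial on $\Aff^e\times\Aff^r$ and let
$Z\subseteq\Aff^r$ be locally closed. Then $\{P=0\}\subseteq\Aff^e\times Z$ is
unipotent if and only if $\{P+uv=0\}\subseteq\Aff^e\times Z\times\Aff^2$ is.
This is the familiar decomposition behind Kn\"orrer periodicity. In the
second set, the closed part $u=0$ is $\{P=0\}\times\{0\}\times\Aff^1$. The
substitution $v\mapsto v+P/u$ takes the open part $u\ne0$ to the unipotent set
$\Aff^e\times Z\times\Gm\times\{0\}$. Now use (U1)--(U3).

\smallskip
{\it Step 2.} For $1\le i\le e$ the set
$$ Y_i=\{(z,\xi)\in\Aff^e\times\Aff^i\mid\xi_1z_1+\dots+\xi_iz_i=0\} $$
is unipotent. Consider the family of bilinear forms
$\xi_1\beta_1+\dots+\xi_i\beta_i$ on $X'\times X''$. Over the residue field of
any point of $\Aff^i$, a change of bases brings it to the form
$a_1b_1+\dots+a_qb_q$, and this change of bases lifts to a neighbourhood of
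the point. By Noetherian induction, $\Aff^i$ has a finite filtration by closed
sets such that, for each difference $Z$, one change of bases defined near $Z$
gives this normal form at all points of $Z$.

Let $W=Y_i\cap(\Aff^e\times Z)$. In the new coordinates $W^\beta$ is given by
$$ \xi\in Z,\qquad \xi_1z_1+\dots+\xi_iz_i+a_1b_1+\dots+a_qb_q=0. $$
It is unipotent by (U4) and (U3). Hence $W$ is unipotent, by (U2) and Step 1.
Then so is $Y_i$, by (U1).

\smallskip
{\it Step 3.} The sets $W_i=\{z_1=\dots=z_i=0\}\subseteq\Aff^e$ are unipotent.
We know this for $W_0=\Aff^e$. Assume it for $W_0,\ldots,W_{i-1}$. For
$1\le j<i$, on the open set $z_j\ne0$ we can replace the coordinate $\xi_j$ by
$\xi_1z_1+\dots+\xi_iz_i$. This takes the part of $Y_i$ over $W_{j-1}-W_j$ to
the unipotent set $(W_{j-1}-W_j)\times\{0\}\times\Aff^{i-1}$. Remove these
parts from $Y_i$ one after another. What remains is
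$$ \{z\in W_{i-1},\ \xi_iz_i=0\}\times\Aff^{i-1}, $$
so this set is unipotent. Its closed subset $\xi_i=0$ is unipotent because
$W_{i-1}$ is. The complement is $W_i\times\Gm\times\Aff^{i-1}$. Hence $W_i$ is
unipotent.

\smallskip
By (H1), $\Phi(W_e)$ is equivariantly isomorphic to
$\TT^e\wedge\Sigma^\infty(\bG_S)_+$. So the $\ell$-th power of the augmentation
ideal kills $\Sigma^\infty(\bG_S)_+$, for some $\ell$ independent of $R$. If
$\nu\in\gamma_\ell(N)$, then $\nu-1$ lies in that power. Hence the two points
$\nu,1\colon S^0\to(\bG_S)_+$ agree in $\SH(S)$. It remains to compose with the
map $(\bG_S)_+\to(\bG_S,1)$.
\end{proof}

\section{Main lemma over a field}\label{sec6}

By (H2), Lemma~\ref{lem:unipotent} gives vanishing after several
$\TT$-suspensions. Further commutators will supply these suspensions, because
a commutator is homotopically trivial on a dense open set.

\begin{Lem}\label{lem:cells}
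There are open subschemes $V_0\subseteq\dots\subseteq V_p=\bG\times\bG$ such
that the commutator map $V_0\to\bG$ is $\Aff^1$-homotopic to the constant map
$1$, and each $V_i/V_{i-1}$ is equivalent to a space of the form $\TT\wedge Z$.
\end{Lem}
\begin{proof}
Consider the cocharacter
$\chi(t)=\operatorname{diag}(t^{n-1},\ldots,t,1,1,t^{-1},\ldots,t^{1-n})$ in the
unitary case, and $\chi(t)=\operatorname{diag}(t^{n-1},\ldots,t,1)$ in the linear
case. Let $\mathbf L$ be its centraliser in $\bG$, and let
$\mathbf P^\pm=\mathbf L\mathbf U^\pm$ be the associated opposite parabolic
subgroups. The big cell $\Omega=\mathbf U^-\mathbf L\mathbf U^+$ is open. It is
dense, since $\mathbf L$ meets every geometric component of $\bG$. Put
$V_0=\Omega\times\Omega$.

Conjugation by $\chi(t)^{\pm1}$ gives paths to all points of $\mathbf U^\pm$.
The group $\mathbf L$ lies in the product of $n$ commuting diagonal copies of
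$\GU(2)$, respectively $\GL(1)$, which are conjugate under elementary matrices.
So the image of $\mathbf L$ in $G/G^h$ is abelian, over any $F$-algebra. Hence
there is a path to the commutator of any two points of $\Omega$. Applied over
the coordinate ring of $V_0$, this gives the required homotopy.

By the Bruhat decomposition, $(\mathbf P^-\times\mathbf P^+)^2$ has finitely
many orbits on $\bG\times\bG$. They are smooth and defined over the separable
closure of $F$, and the dense one is $V_0$. The union $V^j$ of the orbits of
codimension $\le j$ is open and defined over $F$. For $j\geq 1$ the difference
$Z=V^j-V^{j-1}$ is smooth of pure codimension $j$.

Cover $Z$ by open sets $Z_1,\ldots,Z_q$ on which its normal bundle is trivial,
and add them to $V^{j-1}$ one at a time. By (H1) and excision, the quotient at
the $i$-th step is
$$ \TT^j\wedge\Big(Z_i\big/\big(Z_i\cap(Z_1\cup\dots\cup Z_{i-1})\big)\Big). $$
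These open sets, for all $j$, form the required chain.
\end{proof}

\begin{Lem}\label{lem:field}
Let $B$ be any finite-dimensional algebra over a field $F$, with $F$-linear
involution in the unitary case. There is an integer $c$ such that, for every
commutative $F$-algebra $R$, all values of the word \eqref{eq:word} on
$G(B\otimes_FR)$ lie in $G^h(B\otimes_FR)$.
\end{Lem}
\begin{proof}
If $c$ works, so does $c+1$. By Lemma~\ref{lem:nil} we may factor out the
radical of $B$, and then treat each direct factor $D$ separately. If
$F'=R(D)$, then $D\otimes_FR=D\otimes_{F'}(F'\otimes_FR)$. So we may assume
that $B=D$ is as in \S\ref{sub:equations}.

Take $\ell$ from Lemma~\ref{lem:unipotent}. Over $S_0=\bG^{2\ell}$, with
coordinates $g_i,h_i$, consider the pointed morphism
$$ \psi\colon\bG_{S_0}\to\bG_{S_0},\qquad
x\map\big[x,[g_1,h_1],\ldots,[g_\ell,h_\ell]\big]. $$
Its value at the generic element $x$ lies in $\gamma_\ell(N)$, where $N$ is
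formed over $S_0\times\bG$. So this value is zero in $\SH(S_0\times\bG)$. By
adjunction along the smooth projection to $S_0$, the composite
$(\bG_{S_0})_+\to\bG_{S_0}\xrightarrow{\psi}\bG_{S_0}$ is zero in $\SH(S_0)$.
The first arrow is stably a split epimorphism, so $\psi$ is zero. By (H2),
$\TT^k\wedge\psi$ is null in $\Ho(S_0)$ for some $k\ge1$.

Put $C=(\bG\times\bG)/V_0$. By Lemma~\ref{lem:cells}, the commutator map
$(\bG\times\bG)_+\to\bG$ factors through $C$ in $\Ho(F)$. The space
$Y=C^{\wedge k}$ has a filtration $*=Y_0\subseteq\dots\subseteq Y_r=Y$ whose
quotients are smash products of $k$ spaces $V_i/V_{i-1}$. So each quotient has
the form $\TT^k\wedge Z$. We show that $c=r\ell+k$ works.

It suffices to treat the generic elements over $S=\bG^{2c+1}$, and from now on
all spaces are pulled back to $S$. Divide the first $r\ell$ pairs $g_i,h_i$ into
$r$ consecutive blocks. They define pointed maps
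$\psi_1,\ldots,\psi_r\colon\bG\to\bG$. Each is a base change of $\psi$, so
$\TT^k\wedge\psi_j$ is null. Therefore the composite
$$ Y_i\wedge\bG\xrightarrow{1\wedge\psi_j}Y_i\wedge\bG
\longrightarrow(Y_i/Y_{i-1})\wedge\bG $$
is null. By (H3), $S^1\wedge Y_i\wedge\psi_j$ factors through
$S^1\wedge Y_{i-1}\wedge\bG$. The inclusions of the $Y_i$ commute with all the
$\psi_j$. Applying this $r$ times, we find that $S^1\wedge Y\wedge\Psi$ is null,
where $\Psi=\psi_r\circ\dots\circ\psi_1$.

The last $k$ pairs define a point $S^0\to Y$. Together with $x$, it gives a
factorisation of $w_c$ in $\Ho(S)$ as
$$ S^0\longrightarrow Y\wedge\bG\xrightarrow{1\wedge\Psi}Y\wedge\bG
\longrightarrow\bG^{\wedge k}\wedge\bG\longrightarrow\bG^\circ. $$
The last arrow sends $(\nu_1,\ldots,\nu_k,y)$ to $[y,\nu_1,\ldots,\nu_k]$. Thus
$S^1\wedge w_c$ is null, and (H4) gives a path to $w_c$.
\end{proof}

\section{Proof of Theorems~\ref{th:seq} and~\ref{th:main}}\label{sec7}

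We first spread Lemma~\ref{lem:field} out from a generic point and clear
denominators.

\begin{Lem}\label{lem:patch}
Let $A\ne0$ be a semiprime quasi-finite PI ring and $R=R(A)$. There are a
nonzero $s\in R$ and an integer $b$ with the following property. For any
$g_1,h_1,\ldots,g_b,h_b\in G(A)$ and any module finite $R$-subalgebra $A'$ of
$A$, there is an integer $k$ such that
$$ \big[x,[g_1,h_1],\ldots,[g_b,h_b]\big]\in G^h(A)
\quad\text{for all } x\in G(A',s^kA'). $$
\end{Lem}
\begin{proof}
Choose $s$ as in Lemma~\ref{lem:free}, and a minimal prime $\mathfrak p$ of $R$
not containing $s$. Since $R$ is reduced, $F=R_{\mathfrak p}$ is a field. It is
the direct limit of the rings $R_{ss'}$ with $s'\notin\mathfrak p$. After
replacing $s$ by some $ss'$, we may assume that the finitely presented
$R_s$-module $Q(A_s)$ is free. The equations of \S\ref{sub:equations} then
define a finitely presented affine group scheme $\bG$ over $R_s$, with
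$\bG(R')=G(A_s\otimes_{R_s}R')$.

Apply Lemma~\ref{lem:field} to $B=A\otimes_RF$ and to generic elements. For
some $b$ we get a morphism $\Gamma\colon\Aff^1\times\bG^{2b+1}\to\bG$ over $F$,
equal to $1$ at $t=0$ and to $w_b$ at $t=1$. By finite presentation, after
another replacement of $s$, this morphism and both equalities are defined over
$R_s$. Since $w_b=1$ when $x=1$, we may divide $\Gamma$ by its restriction to
$x=1$. So we can assume that $\Gamma=1$ when $x=1$. This fixes $s$ and $b$.

Now substitute the given $g_i,h_i$, keeping $x$ generic. In the unitary case
write $\Gamma^*f\Gamma-f=\eta-\lambda\eta^*$. Subtracting from $\eta$ its value
at $x=1$, we may assume that $\eta$ vanishes there. In the linear case put
$\eta=\Gamma^{-1}-1$. The entries of $\Gamma-1$ and of $\eta$ are then
polynomials without constant term, with coefficients in $A_s[t]$, in the
coordinates of the entries of $x^{\pm1}-1$. The coordinates are taken with
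respect to a basis of $A_s$ over $R_s$.

Since $A'$ is a finite $R$-module, the coordinates of all its elements have a
common denominator $s^{k_0}$. Hence, for large $k$ and any
$x\in G(A',s^kA')$, the values of these polynomials lie in the image of
$sA[t]$. By Lemma~\ref{lem:free}, $sA[t]$ embeds in $A_s[t]$. We obtain
matrices $\gamma\equiv1$ and $\eta'\equiv0$ modulo $sA[t]$ that lift the values
of $\Gamma$ and $\eta$. They satisfy
$$ \gamma(0)=1,\qquad\gamma(1)=w_b,\qquad
\gamma^*f\gamma-f=\eta'-\lambda\eta'^{\,*}, $$
with $(1+\eta')\gamma=1$ as the last equation in the linear case. Indeed, in
each equation the two sides are congruent modulo $s$ and have the same image
over $A_s[t]$. So $\gamma$ is a path to $w_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:seq}]
If $w_c$ is elementary, then so is $w_{c+1}$. Suppose that no $w_c$ is
elementary. Since $E$ commutes with direct limits, Zorn's lemma gives an ideal
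that is maximal among those modulo which no $w_c$ is elementary. Factor it
out. Then $A\ne0$ is still a quasi-finite PI ring, and modulo each nonzero
ideal some $w_c$ is elementary.

Suppose that $J\ne0$ is a nilpotent ideal, and that $w_c$ is elementary modulo
$J$. Then $w_c\in G^h(A)$ by Lemma~\ref{lem:nil}, and $w_{c+1}\in E(A)$ by
Lemma~\ref{lem:central}. This is impossible. The sum of a nilpotent two-sided
ideal and its conjugate is nilpotent and invariant, so $A$ is semiprime.

Take $s$ and $b$ from Lemma~\ref{lem:patch}. Some $w_c$ is elementary modulo
$sA$. Choose a module finite $R(A)$-subalgebra $A'$ so large that $x$ and all
$g_i,h_i$ with $i\le c+1$ lie in $G(A')$, and $w_c$ is elementary modulo $sA'$.
Lemmas~\ref{lem:nil} and~\ref{lem:central}, applied to $A'/s^kA'$, show that
$w_{c+1}$ is elementary modulo $s^kA'$ for {\it every\/} $k$. So for every $k$
we can write
$$ w_{c+1}=\varepsilon_kx_k,\qquad\varepsilon_k\in E(A'),\quad x_k\in G(A',s^kA'). $$
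Choose $k$ by Lemma~\ref{lem:patch}, for $A'$ and the next $b$ pairs $g_i,h_i$.
Modulo $E(A)$ we have
$$ w_{c+b+1}\equiv\big[x_k,[g_{c+2},h_{c+2}],\ldots,[g_{c+b+1},h_{c+b+1}]\big], $$
so $w_{c+b+1}\in G^h(A)$. By Lemma~\ref{lem:central}, $w_{c+b+2}$ is
elementary, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that for every $c$ the word \eqref{eq:word} has a nonelementary value
over some ring $A_c$ of degree $\le d$. Extend its arguments by identity
matrices to an infinite sequence. Together these sequences form a sequence
over $A=\prod_cA_c$. None of its commutators $w_c$ is elementary, as one sees
by projecting to $A_c$. By Lemma~\ref{lem:degree}, this contradicts
Theorem~\ref{th:seq}.

So for some $c=c(n,d)$ all values of $w_c$ are elementary over all rings of
degree $\le d$. These values generate $[G(A),N,\ldots,N]$. Indeed, if two
subgroups are generated by conjugation invariant sets, then their commutator
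is generated by the commutators of elements of these sets. The reverse
inclusion holds because $E(A)$ is perfect.
\end{proof}

\section{The multiple commutator formula}\label{sec8}

In this section $2$ is invertible. So \eqref{eq:unitary} is equivalent to
$g^*\mathbf hg=\mathbf h$, and can be checked in any overring. We begin with a
birelative form of Lemma~\ref{lem:central}. This is where the triple
commutator formula enters.

\begin{Lem}\label{lem:birel}
Let $A$ be quasi-finite, let $I,J,M$ be ideals, and put $K=I\circ J$. Then
$$ \big[G^h(M),[G(I),G(J)]\big]\le[E(M),E(K)]. $$
\end{Lem}
\begin{proof}
Let $\gamma$ be a path in $G(M[t])$, let $\nu\in[G(I),G(J)]$, and put
$\alpha=[\gamma,\nu]$. By Lemma~\ref{lem:standard},
$\alpha\in G((M\circ K)[t])$. For each maximal ideal $\gm$ of $R(A)$,
Lemmas~\ref{lem:local} and~\ref{lem:standard} show that the image of $\alpha$
lies in $[E(M_\gm[t]),E(K_\gm[t])]$.

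Adjoin two independent central idempotents $e_1,e_2$, and consider the subring
$$ B=A\oplus Me_1\oplus Ke_2\oplus(M\circ K)e_1e_2 $$
of $A[e_1,e_2]\cong A^4$. It is quasi-finite over $R(A)$. Let $\rho_i$ be the
endomorphism $e_i\mapsto0$ of $B$, and let $B_i$ be its kernel. Then
$B_1\cap B_2=B_1\circ B_2$.

The homomorphism $g\mapsto1+(g-1)e_1$ takes $E(A,M)$ into $E(B)$, as is seen on
generators. Likewise $h\mapsto1+(h-1)e_2$ takes $E(A,K)$ into $E(B)$. The
commutator of the two images is $1+([g,h]-1)e_1e_2$. The same holds over
$A_\gm[t]$, so $1+(\alpha-1)e_1e_2$ is elementary over each $B_\gm[t]$. By
Lemma~\ref{lem:QS},
$$ z=1+(\alpha(1)-1)e_1e_2\in E(B),\qquad\text{and}\quad\rho_1(z)=\rho_2(z)=1. $$

Every $\varepsilon\in E(B)$ is congruent to $\rho_i(\varepsilon)$ modulo
$E(B_i)$. In particular $z\in E(B_1)$. Next, each generator
$\varepsilon T_{ij}(a)\varepsilon^{-1}$ of $E(B_1)$ is congruent to its image
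under $\rho_2$ modulo $[E(B_1),E(B_2)]$. This is because
$\rho_2(\varepsilon)\in\varepsilon E(B_2)$ and $a-\rho_2(a)\in B_1\circ B_2$.
Hence $z\equiv\rho_2(z)=1$ modulo $[E(B_1),E(B_2)]$. Putting $e_1=e_2=1$, we get
$\alpha(1)\in[E(M),E(K)]$.
\end{proof}

The product $\circ$ is not associative, and the paths that we construct at
first will have the correct level only up to a nilpotent ideal. The next lemma
improves the level.

\begin{Lem}\label{lem:level}
For ideals $M,K,L$ put $M'=L+\sum_{a+b=3}M^aKM^b$. Then
$$ [E(M),E(K)]\cap G(L)\le G^h(M'). $$
\end{Lem}
\begin{proof}
Let $y$ lie in the intersection. Write it as a product of commutators of
elements of $E(M)$ and $E(K)$, and their inverses. In the elements of $E(M)$
replace each generator $\varepsilon T_{ij}(a)\varepsilon^{-1}$ by
$\varepsilon T_{ij}(ta)\varepsilon^{-1}$. This gives a path
$\gamma=1+\sum_{j\ge1}t^jz_j$ to $y$ over the Rees ring $\bigoplus_jM^jt^j$. It
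is congruent to $1$ modulo the ideal generated by $K$ in that ring. So the
entries of $z_j$ lie in $\sum_{a+b=j}M^aKM^b$.

Modulo $M'$ we therefore have $z_j\equiv0$ for $j\ge3$, and $z_2^2\equiv0$. Also
$z_1+z_2\equiv0$, since $y\in G(L)$. Thus $\gamma(t)\equiv1+(t^2-t)z_2$. With
$u=(t-t^2)/2$ we get
$$ \gamma(u)\gamma(-u)^{-1}\equiv1-2uz_2\equiv\gamma(t). $$
Since $u$ vanishes at $t=0$ and $t=1$, the product
$\gamma(t)\gamma(-u)\gamma(u)^{-1}$ is a path to $y$ in $G(M'[t])$.
\end{proof}

Now take infinite sequences of ideals $I_i,J_i$ and of elements
$g_i\in G(I_i)$, $h_i\in G(J_i)$, where $i\ge0$. Put
$$ K_i=I_i\circ J_i,\qquad L_0=K_0,\qquad L_m=L_{m-1}\circ K_m, $$
and $y_m=\big[[g_0,h_0],\ldots,[g_m,h_m]\big]$. By Lemma~\ref{lem:standard},
$y_m\in G(L_m)$.

\begin{Lem}\label{lem:relseq}
If $A$ is a quasi-finite PI ring, then $y_m\in[E(L_{m-1}),E(K_m)]$ for all large
$m$.
\end{Lem}
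\begin{proof}
Say that $m$ has {\it defect\/} $\le q$ if there is an ideal $M$ with
$y_m\in G^h(M)$ and $M^q\subseteq L_m$. We first find an index of finite defect.

Adjoin independent central idempotents $e_i,e_i'$, $i\ge0$. Let $B$ be the
subring generated by $A$ and all $I_ie_i$, $J_ie_i'$. It lies in a union of
finite powers of $A$, so it is a quasi-finite PI ring. Form the commutators
$\tilde y_m$ from the elements $1+(g_i-1)e_i$ and $1+(h_i-1)e_i'$ of $G(B)$. By
Theorem~\ref{th:seq}, some $\tilde y_m$ is elementary. Let $\gamma$ be a path to
it.

Let $\rho$ be one of the $2m+2$ commuting idempotent endomorphisms of $B$ given
by $e_i\mapsto0$ or $e_i'\mapsto0$, $i\le m$. Then $\rho(\tilde y_m)=1$, so
$\gamma\rho(\gamma)^{-1}$ is again a path to $\tilde y_m$. Make this replacement
for each $\rho$ in turn. The resulting path is sent to $1$ by every $\rho$. On
setting all the idempotents equal to $1$, it becomes a path to $y_m$ in
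$G(M[t])$, where $M=\bigcap_{i\le m}(I_i\cap J_i)$. Since
$M^{2m+2}\subseteq L_m$, the index $m$ has finite defect.

Suppose now that some $m$ has defect $\le q$, with ideal $M$. By
Lemma~\ref{lem:birel},
\begin{equation}\label{eq:step}
y_{m+1}\in[E(M),E(K_{m+1})].
\end{equation}
By Lemma~\ref{lem:level}, $y_{m+1}\in G^h(M')$, where
$$ M'=L_{m+1}+\sum_{a+b=3}M^aK_{m+1}M^b. $$
Put $q'=\lceil(2q-1)/3\rceil$. A product of $q'$ ideals $M^aK_{m+1}M^b$ contains
at least $2q-1$ factors $M$. At least $q$ of them stand on the same side of a
chosen factor $K_{m+1}$. So the product lies in
$M^q\circ K_{m+1}\subseteq L_{m+1}$, and $m+1$ has defect $\le q'$.

We have $q'<q$ for $q\ge2$, and $q'=1$ for $q=1$. So all large $m$ have defect
$\le1$. For these $m$ we have $M\subseteq L_m$ in \eqref{eq:step}, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:multi}]
The left-hand side contains the right-hand side, and is generated by the
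elements $y_m$. By Lemma~\ref{lem:standard}, the right-hand side contains
$[E(L_{m-1}),E(K_m)]$.

If the theorem fails, then for infinitely many $m$ there are a ring $A_m$ of
degree $\le d$, ideals and elements with $y_m\notin[E(L_{m-1}),E(K_m)]$. Extend
these data to infinite sequences by unit ideals and identity matrices. Take the
direct product of the rings, and of the ideals and the elements with each
given index. By Lemma~\ref{lem:degree}, Lemma~\ref{lem:relseq} applies to the
product. Projecting to $A_m$ for a large $m$ gives a contradiction.
\end{proof}

\section{Final remarks}\label{sec9}

The commutator subgroup in Theorem~\ref{th:main} cannot be replaced by the
whole group, and the pairs in Theorem~\ref{th:multi} cannot be replaced by
single factors. Indeed, suppose that the left normed commutator of $m$ generic
elements of $\SL_n$ were elementary over the ring $\mathbb R[\SL_n^m]$. Taking
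real points, we would find that the $m$-fold commutator map of
$\operatorname{SO}(n)$ is null homotopic. By a theorem of V.~K.~Rao \cite{Rao},
this fails for every $m$ when $n\ge7$. Since $\GL(2n,R)$ is the unitary group of
$R\times R$ with the exchange involution, this covers the unitary case as well.

Our results fall short of the generality of \cite{HVZ} in two respects. The
first concerns form parameters. In characteristic $2$ an intermediate form
parameter leads to groups of mixed type, which are not reductive, and (H4) is
not available for them.

\begin{Prob}
Extend Theorems~\ref{th:main} and~\ref{th:multi} to arbitrary form parameters
and form ideals.
\end{Prob}

The second concerns the degree. Our constants come from compactness arguments,
and we have no estimate for them. We also do not know whether the polynomial
identity is needed.

\begin{Prob}
Estimate $c(n,d)$. Is $\GL(n,A)/E(n,A)$ solvable for every quasi-finite ring
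$A$?
\end{Prob}

\end{document}
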